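\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A.\arabic{applemma}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}

\title{\bf Reconstruction of a variety from the action of pluricanonical
sections on the derived category.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction.}

The derived category of coherent sheaves does not always determine a smooth
projective variety $X$. Bondal and Orlov proved that it does when $\omega_X$
or $\omega_X^{-1}$ is ample \cite[Theorem 2.5]{BO}. In their theorem the field
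is arbitrary, the second variety $Y$ is only assumed smooth, and the
equivalence is required to commute with translation but not to preserve exact
triangles.

Their proof classifies first the point objects of the category and then the
invertible ones, each time with a spectral sequence. It then compares the two
topologies by means of an ample family of invertible sheaves on $Y$, and
arrives at the canonical rings last. The generalizations in \cite{Fa,IO} also
begin by recognizing sheaves among complexes. The other proofs we know are for
exact equivalences and rest on substantial theorems: Orlov's representability
theorem in \cite[\S4]{HV}, Thomason's classification of thick tensor ideals in
the third proof in \cite[\S2.1]{Ro}, and the theory of Balmer and Matsui
spectra in \cite{IM}.

In this paper we prove the theorem, in its original generality, without any of
these tools. No objects are classified, and at no stage do we need to know that
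the image of a sheaf is a shifted sheaf.

The idea is to carry sections across the equivalence. A pluricanonical section
$s$ on $X$ acts on all objects at once, as a natural transformation. We move
this transformation to $Y$ and evaluate it at $\cO_Y$, which gives a
pluricanonical section $\varphi(s)$ on $Y$. Naturality with respect to the
surjection $\cO_Y\to\cO_y$ tells us whether $\varphi(s)$ vanishes at $y$. From
this we read off that $\varphi$ is an isomorphism of rings and that ampleness
passes from $X$ to $Y$. It remains to take $\Proj$.

The closest earlier work is that of Toda \cite[\S4]{To} and Favero
\cite[\S3]{Fa}. Toda regards pluricanonical sections as natural
transformations and uses them to control supports; see also \cite[\S4]{LO}.
His isomorphism of canonical rings, like Orlov's \cite{Or1}, is constructed
from a Fourier--Mukai kernel. Favero considers equivalences that intertwine
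twists by invertible sheaves. We borrow from him the remark that an object on
which every section of every power of an ample sheaf acts either by zero or
invertibly is supported at one point. Evaluation at the structure sheaf is
familiar from the study of the centre of a derived category (see \cite{IM}),
and Rouquier \cite[\S2.1]{Ro} points out that invariance of the canonical ring
would give the theorem if ampleness on $Y$ were known. What we add is that the
transported transformation has to be understood only on skyscraper sheaves,
where naturality determines it. Together with a count of dimensions, this
removes the need for both the kernel and the classification.

Chapter 1 contains the standard facts we use, chapter 2 the main argument, and
chapter 3 its application to the canonical sheaf. The Appendix is needed only
if $Y$ is not assumed proper. The description of the group of autoequivalences,
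which is the second result of \cite{BO}, is not treated here.

\section{Preliminaries.}

We work over an arbitrary field $k$, and all functors are $k$-linear. A
\textsf{variety} is a reduced separated scheme of finite type over $k$, not
necessarily connected. By a \textsf{point} we mean a closed point. Open and
closed subsets of a variety are determined by their points, and we identify
them with their sets of points.

For a variety $Z$ let $D(Z)$ be the bounded derived category of coherent
sheaves, and let $\cO_z$ be the skyscraper sheaf of a point $z$. The support
$\Supp E$ of an object $E$ is the union of the supports of its cohomology
sheaves $\cH^i(E)$. It is closed, and it is empty only for $E=0$. We put
$\Hom^*(A,B)=\bigoplus_i\Hom(A,B[i])$. An equivalence $F$ is \textsf{graded}
if $F\circ[1]\cong[1]\circ F$. Such an equivalence preserves $\Hom^*$, and its
quasi-inverse is graded too.

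For an invertible sheaf $L$ on $Z$ put
$$
R(Z,L)=\bigoplus_{m\ge0}H^0(Z,L^m),
$$
and for homogeneous $s\in R(Z,L)$ let $Z_s$ be the open set where $s$ does not
vanish. We use two classical facts.

\medskip
\noindent\textsf{Ampleness} \cite[4.5.2, 4.5.3]{EGA}. The sheaf $L$ is ample
if and only if the sets $Z_s$ with $\deg s>0$ form a base of the topology of
$Z$. In this case there is a canonical dominant open immersion
$Z\to\Proj R(Z,L)$. If $Z$ is proper, it is therefore an isomorphism.

\medskip
\noindent\textsf{Duality} \cite{Ha}. Let $Z$ be smooth and proper, and put
$S_Z=(-)\otimes\omega_Z[\dim Z]$, the dimension being taken on each connected
component separately. Then the spaces $\Hom(A,B)$ in $D(Z)$ are
finite-dimensional, and $\Hom(A,B)^*\cong\Hom(B,S_ZA)$ functorially in $A$ and
$B$.

\medskip
We also need one elementary lemma. The map from generators to socle in its
proof is a standard device, used in \cite{BO} as well.

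\begin{lemma}\label{supp}
Let $E,P\in D(Z)$.

i) If $\Supp E\cap\Supp P=\emptyset$, then $\Hom^*(E,P)=0$.

ii) If $\Supp P$ is a single point $z$ and $z\in\Supp E$, then
$\Hom^*(E,P)\ne0$.
\end{lemma}

\begin{proof}
i) The complex $R\mathcal{H}om(E,P)$ is zero, since near every point one of
its arguments is zero.

ii) Let $a$ be the largest integer with $\cH^a(E)_z\ne0$. By i), replacing $E$
with its truncation $\tau_{\le a}E$ does not change $\Hom^*(E,P)$. Shift $P$ so
that its lowest nonzero cohomology sheaf is in degree $a$. Then
$$
\Hom(\tau_{\le a}E,P)=\Hom(\cH^a(E),\cH^a(P)).
$$
This space contains a nonzero composition
$\cH^a(E)\twoheadrightarrow\cO_z\hookrightarrow\cH^a(P)$. The surjection exists
by Nakayama's lemma, and the injection because $\cH^a(P)$ is a nonzero sheaf of
finite length supported at $z$.
\end{proof}

\section{Transfer of sections along an equivalence.}

In this chapter $X$ and $Y$ are proper varieties with invertible sheaves $L$
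and $M$ respectively, and $F:D(Y)\to D(X)$ is a graded equivalence for which
there is an isomorphism
\begin{equation}\label{twist}
F(E\otimes M)\cong F(E)\otimes L,
\end{equation}
functorial in $E$. The situation is symmetric: a quasi-inverse of $F$ has the
same property with $L$ and $M$ interchanged. Natural transformations are not
required to be compatible with translation.

\begin{proposition}\label{ring}
There is an isomorphism of graded $k$-algebras $\varphi:R(X,L)\to R(Y,M)$ such
that for every homogeneous $s$, every point $y\in Y$ and every point
$x\in\Supp F(\cO_y)$,
\begin{equation}\label{zero}
s(x)\ne0\iff\varphi(s)(y)\ne0.
\end{equation}
\end{proposition}

\begin{proof}
Step 1. We construct $\varphi$. The natural transformations
$\id\to(-)\otimes L^m$, $m\ge0$, of functors on $D(X)$ form a graded
$k$-algebra $N_X$. The product of $a$ with an element $b$ of degree $l$ is
given by $(ab)_E=(a_E\otimes\id_{L^l})\circ b_E$. Define $N_Y$ in the same way
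from $M$. This definition involves only the category and the twisting functor,
so $F$ and (\ref{twist}) identify $N_X$ with $N_Y$. Let $\varphi$ be the
composition of homomorphisms of graded algebras
$$
R(X,L)\longrightarrow N_X\cong N_Y\longrightarrow R(Y,M),
$$
where the first arrow takes $s$ to multiplication by $s$, and the last is
evaluation at $\cO_Y$.

Explicitly, for $s$ of degree $m$ let $\tilde s_E:E\to E\otimes M^m$ be the
unique morphism for which the composition
\begin{equation}\label{tilde}
F(E)\xrightarrow{\ F(\tilde s_E)\ }F(E\otimes M^m)\cong F(E)\otimes L^m
\end{equation}
is multiplication by $s$; the isomorphism here is (\ref{twist}) iterated $m$
times. Then $\tilde s_E$ is natural in $E$, and $\varphi(s)=\tilde s_{\cO_Y}$.

\smallskip
Step 2. We prove (\ref{zero}). Naturality of $\tilde s$ with respect to
$\cO_Y\to\cO_y$ gives a commutative square of sheaves
$$
\begin{CD}
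\cO_Y @>{\varphi(s)}>> M^m\\
@VVV @VVV\\
\cO_y @>{\tilde s_{\cO_y}}>> \cO_y\otimes M^m.
\end{CD}
$$
So $\tilde s_{\cO_y}$ takes $1$ to $\varphi(s)(y)$. It is an isomorphism if
$\varphi(s)(y)\ne0$, and it is zero otherwise. By (\ref{tilde}) the same holds
for multiplication by $s$ on $F(\cO_y)$, and hence on a nonzero stalk
$H=\cH^i(F(\cO_y))_x$. If $s(x)\ne0$, then multiplication by $s$ on $H$ is
bijective, so it is not zero. If $s(x)=0$, then by Nakayama's lemma it is not
an isomorphism. This gives (\ref{zero}).

\smallskip
Step 3. We show that $\varphi$ is bijective. Let $s\ne0$ be homogeneous. As $X$
is reduced, $s(x)\ne0$ for some point $x$. Choose $E$ with $F(E)\cong\cO_x$ and
a point $y\in\Supp E$. By Lemma \ref{supp} ii),
$$
\Hom^*(\cO_x,F(\cO_y))\cong\Hom^*(E,\cO_y)\ne0.
$$
Hence $x\in\Supp F(\cO_y)$ by Lemma \ref{supp} i), and $\varphi(s)\ne0$ by
(\ref{zero}). Thus $\varphi$ embeds $H^0(X,L^m)$ in $H^0(Y,M^m)$ for every
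$m\ge0$. By symmetry there is also a linear embedding in the opposite
direction. Both spaces are finite-dimensional, so $\varphi$ is bijective.
\end{proof}

\begin{proposition}\label{ample}
If $L$ is ample, then so is $M$.
\end{proposition}

\begin{proof}
Let $y$ be a point of $Y$. By (\ref{zero}), the nonempty set $\Supp F(\cO_y)$
is contained in every $X_s$ that it meets. Since the $X_s$ form a base of the
topology, this set is a single point, which we call $f(y)$. Now (\ref{zero})
reads
$$
f^{-1}(X_s)=Y_{\varphi(s)}.
$$

Let $U\subset Y$ be open, let $E$ be the structure sheaf of the reduced closed
subscheme $Y\setminus U$, and put $V=X\setminus\Supp F(E)$. Lemma \ref{supp},
applied on $Y$ and on $X$, gives
$$
y\in U\iff\Hom^*(E,\cO_y)=0\iff\Hom^*(F(E),F(\cO_y))=0\iff f(y)\in V.
$$
The open set $V$ is a union of sets $X_s$ with $\deg s>0$. Therefore
$U=f^{-1}(V)$ is the union of the corresponding sets $Y_{\varphi(s)}$. As $U$
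was arbitrary, $M$ is ample.
\end{proof}

\section{Reconstruction of the variety.}

It remains to see that the canonical sheaves always satisfy (\ref{twist}).
This is the usual argument with the Serre functor of Bondal and Kapranov
\cite{BK} (compare \cite[Proposition 4.1]{Hu}), which we give in full.

\begin{theorem}[Bondal--Orlov]\label{main}
Let $X$ be a smooth irreducible projective variety over $k$ such that
$\omega_X$ or $\omega_X^{-1}$ is ample, and let $Y$ be any smooth variety over
$k$. If there is a graded equivalence $F:D(Y)\to D(X)$, then $X\cong Y$.
\end{theorem}

\begin{proof}
Step 1. For every coherent sheaf $G$ on $Y$ the space
$H^0(Y,G)\cong\Hom(F(\cO_Y),F(G))$ is finite-dimensional. So $Y$ is proper by
Lemma \ref{proper}.

\smallskip
Step 2. Duality on $Y$ and on $X$ gives isomorphisms
\begin{align*}
\Hom(FB,FS_YA)&\cong\Hom(B,S_YA)\cong\Hom(A,B)^*\\
&\cong\Hom(FA,FB)^*\cong\Hom(FB,S_XFA),
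\end{align*}
functorial in $A,B\in D(Y)$. By Yoneda's lemma $FS_Y\cong S_XF$.

Let $n=\dim X$, and let $d$ be the dimension of $Y$ at a point $y$. Since
$S_Y\cO_y\cong\cO_y[d]$, we get
$F(\cO_y)[d]\cong F(\cO_y)\otimes\omega_X[n]$. Comparing the degrees of the
highest nonzero cohomology sheaves, we find $d=n$. We may therefore cancel the
shifts in $FS_Y\cong S_XF$ and obtain a functorial isomorphism
$$
F(E\otimes\omega_Y)\cong F(E)\otimes\omega_X.
$$
Substituting $E\otimes\omega_Y^{-1}$ for $E$ and tensoring with
$\omega_X^{-1}$ gives the same for the anticanonical sheaves.

\smallskip
Step 3. Choose $\varepsilon=\pm1$ so that $L=\omega_X^{\varepsilon}$ is ample,
and put $M=\omega_Y^{\varepsilon}$. By steps 1 and 2 we are in the situation of
chapter 2. The sheaf $M$ is ample by Proposition \ref{ample}, and Proposition
\ref{ring} gives isomorphisms over $k$
\[
X\cong\Proj R(X,L)\cong\Proj R(Y,M)\cong Y.\qedhere
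\]
\end{proof}

\noindent\textsc{Remark.} Ampleness plays no part in steps 1 and 2 or in
Proposition \ref{ring}. So the canonical and anticanonical rings of any smooth
proper irreducible variety depend only on its derived category as a graded
category. For exact equivalences between smooth projective varieties this is a
theorem of Orlov \cite{Or1}.

\section*{Appendix.}

The following criterion of properness is well known; see \cite{Or2} and
\cite[Lemma 5.1]{LS}. We recall the standard proof for completeness.

\begin{applemma}\label{proper}
Let $Y$ be a variety such that $H^0(Y,G)$ is finite-dimensional for every
coherent sheaf $G$. Then $Y$ is proper.
\end{applemma}

\begin{proof}
Passing to the irreducible components, we may assume that $Y$ is integral. By
Chow's lemma \cite[5.6.1]{EGA} there is a proper surjective morphism
$\pi:U\to Y$, where $U$ is open in an integral projective variety $W$. It is
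enough to show that $U=W$.

Suppose that $z$ is a point of $W\setminus U$. Among the integral closed
subschemes of $W$ that contain $z$ and meet $U$, choose one, $T$, of least
dimension. Clearly $\dim T\ge1$. If $\dim T\ge2$, use prime avoidance to choose
a hypersurface through $z$ that contains neither $T$ nor any
positive-dimensional component of $T\setminus U$. Let $T'$ be a component
through $z$ of its intersection with $T$. Then $\dim T'=\dim T-1\ge1$. If $T'$
were contained in $T\setminus U$, it would be a component of that set, which we
have excluded. So $T'$ meets $U$, contrary to minimality.

Thus $C=T\cap U$ is an integral curve, closed in $U$. It is not proper, hence
it is affine \cite[Tag 0A28]{St}. The coherent sheaf $\pi_*\cO_C$ then has the
infinite-dimensional space of sections $H^0(C,\cO_C)$, a contradiction.
\end{proof}

\end{document}
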